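\documentclass[a4paper]{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\newcommand{\fk}{\mathfrak k}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fa}{\mathfrak a}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\bS}{\mathbb S}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\Ad}{{\rm Ad}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]

\begin{document}
\title[Conformal Killing tensors on homogeneous geometries]{Conformal Killing tensors on homogeneous conformal geometries: universality and undecidability}
\author{Claude}
\date{Autonomous unpublished manuscript}

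\begin{abstract}
We study the algebra of conformal Killing tensors of all ranks on homogeneous conformal geometries. For every linear Lie algebra, we construct a left--invariant metric on a solvable Lie group whose hidden symmetries are exactly the polynomial invariants of that Lie algebra. We prove that no algorithm decides whether two given null geodesics of a homogeneous conformal geometry are distinguished by a conformal Killing tensor. In particular, a complete set of such conserved quantities cannot be computed, even when a finite one is known to exist. We also give applications to finite generation and to families of metrics.
\end{abstract}
\maketitle

\section{Introduction}
In this article, we deal with conformal Killing tensors on a homogeneous conformal geometry $(M,[g])$. Those of rank $k$ form the kernel $\bS_k$ of the first BGG operator on $\bigodot^k_0TM$. They are the conserved quantities of null geodesics that are polynomial in the momenta, so $\bS:=\bigoplus_k\bS_k$ is a graded algebra. An element of $\bS$ that is not a polynomial in conformal Killing fields is called irreducible, or a hidden symmetry.

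Gregorovi\v c and Zalabov\'a showed that each $\bS_k$ can be computed by linear algebra, \cite{GZ}, and they determined $\bS_2$ for the G\"odel metric and for homogeneous plane waves, \cite{GZ,GZ2}. This leaves open what the whole algebra $\bS$ can be, and at which rank the computation may stop. For Killing tensors, these questions are posed as the Hidden Symmetry Problem in \cite[Problem 1.2]{Ni} and, for left--invariant metrics, as \cite[Problem 60]{BKM}. Answers in all ranks are known for the flat model, \cite{Ea}, and for Killing tensors on compact symmetric spaces, \cite{Ni,Je}. There are also results on left--invariant tensors on particular classes of Lie groups, \cite{BM,BBM}.

Our main result shows that the general problem contains the invariant theory of all connected linear groups, reductive or not. For an $r$--tuple $A=(A_j)$ of real $d\times d$--matrices, we denote by $\R[w]^A$ the algebra of polynomials in $w_1,\dots,w_d$ annihilated by all the vector fields $\sum_i(A_jw)_i\partial_{w_i}$. The superscripts $L$ and $R$ denote left-- and right--invariant extensions.

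\begin{thm}\label{thm-main}
Let $d\geq1$, let $r>2d$ be a prime and put $m:=2r(d+1)+d+2$. There are a simply connected solvable Lie group $K$ of dimension $2m$, linearly independent elements $w_1,\dots,w_d\in\fk$, and an affine map $A\mapsto H_A\in\bigodot^2\fk$, all defined over $\Z$, with the following properties. Each $H_A$ is the inverse of a left--invariant metric $g_A$ of signature $(m,m)$, and for each $A\neq0$, the map
\[
S(\fk)\otimes\R[w]^A\to\bS,\qquad P\otimes F\mapsto P^RF^L
\]
is an isomorphism onto the algebra of all conformal Killing tensors of $(K,[g_A])$. The algebra of all Killing tensors of $g_A$ is $S(\fk)\otimes\R[w]^A\otimes\R[H_A]$.
\end{thm}

The condition on $r$ is no restriction, because we can add zero matrices. Let us emphasize that the theorem covers all local solutions of all ranks, with no invariance assumed.

Our second result says that the computation rank by rank has no stopping rule. Recall that there are recursively enumerable subsets of $\N=\{0,1,\dots\}$ for which membership is undecidable.

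\begin{thm}\label{thm-undec}
Let $E\subset\N$ be recursively enumerable. There are a solvable Lie group $K$ and elements $H_0,H_1\in\bigodot^2\fk$, all defined over $\Z$, and two covectors $\xi,\xi'\in T^*K$ such that the following holds for each $\ell\in\N$.
\begin{enumerate}
\item $H_0+\ell H_1$ is the inverse of a left--invariant metric $g_\ell$ for which $\xi,\xi'$ are null.
\item Some conformal Killing tensor of $[g_\ell]$ takes different values on the null geodesics through $\xi$ and $\xi'$ if and only if $\ell\in E$.
\end{enumerate}
\end{thm}

On each of these geometries, finitely many conformal Killing tensors distinguish all null geodesics that can be distinguished by such tensors at all. However, there is no computable bound on their ranks, see Corollary \ref{cor-complete}.

In Section \ref{sec2}, we extend a graded Lie algebra with a quadratic Hamiltonian $Q$ by four dimensions. We show in Theorem \ref{thm-ext} that the extension keeps exactly those integrals that commute with each graded component of $Q$. The argument is a variant of the small parameter method of Poincar\'e, and it uses lowest order terms and complex time in the spirit of Ziglin, \cite{Zi}. In Section \ref{sec3}, we choose $Q$ so that the common integrals of its components give the prescribed invariants, and we prove Theorem \ref{thm-main}.

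Sections \ref{sec4} and \ref{sec5} contain the applications. In Section \ref{sec4}, we show that $\bS$ need not be finitely generated, and that finding the members of a linear family of metrics that have a hidden symmetry contains Hilbert's tenth problem over $\Q$. In Section \ref{sec5}, we prove Theorem \ref{thm-undec} using the theorem of Davis, Putnam, Robinson and Matiyasevich, \cite{Ma}, and a lemma of Roberts, \cite{Ro}. In Appendix \ref{app}, we explain how to replace triangular derivations by linear ones.

Let us also state the limits of these results. Our metrics have split signature and large dimension, and we make no claim about the Riemannian or Lorentzian case. We also do not settle whether the mere existence of a hidden symmetry is decidable for one given metric.

\subsection*{Notation}
We view symmetric contravariant tensor fields as functions on the cotangent bundle that are polynomial on the fibers. We normalize the Poisson bracket by $\{X,Y\}=[X,Y]$ and $\{X,f\}=X(f)$ for vector fields $X,Y$ and functions $f$ on the base. We denote by $S(\fk)$ the symmetric algebra of a Lie algebra $\fk$. For $x,y\in\fk$, we have $\{x^L,y^L\}=[x,y]^L$ and $\{x^L,y^R\}=0$, and over $k\in K$ we have $x^L=(\Ad_kx)^R$. We say that $K$ and objects attached to it are defined over $\Z$ if the structure constants and all coefficients are integers in a fixed basis of $\fk$.

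\section{Conformal Killing tensors on Lie groups}\label{sec2}

\subsection{Conformal Killing tensors as conserved quantities}\label{sec21}
Let $H$ be the inverse of a metric in dimension at least three. A symmetric tensor $\Psi$ is Killing if $\{H,\Psi\}=0$, and conformal Killing if $\{H,\Psi\}$ is divisible by $H$. The algebra $\bS$ consists of the conformal Killing tensors modulo multiples of $H$. Each class has a unique trace--free representative, and these representatives are the solutions of the first BGG operators. In indefinite signature, a tensor is a multiple of $H$ if and only if it vanishes on the null cone $H=0$. By a null geodesic we mean an integral curve of the Hamiltonian field of $H$ in this cone.

Suppose that the metric is left--invariant on a simply connected Lie group $K$. By \cite[Theorems 1.1 and 3.1]{GZ}, local solutions extend to $K$, each $\bS_k$ is a finite--dimensional representation of $K$, and the components of a trace--free solution in a left--invariant frame are matrix coefficients of this representation. This is all we need from the BGG machinery.

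\subsection{Extensions of graded Lie algebras}
Let $\fn=\bigoplus_{\omega\in\Z}\fn_\omega$ be a finite--dimensional graded Lie algebra with simply connected group $N$. Let $Q\in\bigodot^2\fn$ be non--degenerate, with graded components $Q_\omega$. We denote by $\cP$ the algebra of real--analytic functions on $T^*N$ that are polynomial on the fibers. We view the $Q_\omega$ as left--invariant elements of $\cP$ and put
\[
\cC:=\{\phi\in\cP:\ \{Q_\omega,\phi\}=0\text{ for all }\omega\}.
\]

\begin{defn}
We say that $(\fn,Q)$ is \emph{rigid} if the equations $\{Q_\omega,\chi\}=\phi\, Q_\omega$ for all $\omega$, with $\phi\in\cC$ and $\chi\in\cP$, imply $\phi=0$.

The \emph{extension} of $(\fn,Q)$ is the Lie algebra $\fk:=\R b\ltimes(\fn\oplus\langle c_1,c_2,c_3\rangle)$, where the $c_i$ commute with each other and with $\fn$, and
\[
[b,c_1]=c_2,\quad [b,c_2]=-c_1,\quad [b,c_3]=c_3,\quad [b,x]=\omega x\ \text{ for }x\in\fn_\omega,
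\]
together with the non--degenerate indefinite element $H:=c_1b+c_2c_3+Q$.
\end{defn}

\subsection{Extensions in local coordinates}\label{sec23}
We write the elements of the simply connected group $K$ as $n\exp(v_1c_1+v_2c_2+v_3c_3)\exp(tb)$ with $n\in N$. We denote by $p_1,p_2,p_3,p$ the momenta conjugate to $v_1,v_2,v_3,t$ and put
\[
\alpha:=p_1\cos t+p_2\sin t .
\]
Then $b^L=p$, $c_1^L=\alpha$, $c_2^L=\partial_t\alpha$ and $c_3^L=e^tp_3$. The left--invariant field of $x\in\fn_\omega$ on $K$ is $e^{\omega t}$ times its left--invariant field on $N$. Therefore
\begin{equation}\label{ham}\tag{Ham}
H=\alpha\,(p+h),\qquad h:=\frac1\alpha\Big(e^tp_3\,\partial_t\alpha+\sum_\omega e^{\omega t}Q_\omega\Big).
\end{equation}
The right--invariant fields of $\fn$ on $K$ are those on $N$. The remaining ones are $c_i^R=p_i$ and
\[
b^R=p+\delta,\qquad \delta:=\delta_N+v_1p_2-v_2p_1+v_3p_3,
\]
where $\delta_N\in\cP$ is the vector field generating the automorphisms of $N$ given by the grading.

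Let $\hat\cP:=\cP[v_1,v_2,v_3,p_1,p_2,p_3]$, and let $\cR$ be the algebra generated by $\hat\cP$, by $1/\alpha$, and by the entire functions of $t$ that are real on $\R$.

\begin{lem}\label{lem-red}
The substitution $p=-h$ embeds $\bS$ into the algebra of solutions $\psi\in\cR$ of
\begin{equation}\label{red}\tag{Red}
\partial_t\psi+\{h,\psi\}=0.
\end{equation}
\end{lem}
\begin{proof}
The $c_i$ lie in the derived algebra of the solvable algebra $\langle b,c_1,c_2,c_3\rangle$. By Lie's theorem, they act nilpotently on $\bS_k$. Thus, by Section \ref{sec21}, a trace--free conformal Killing tensor $\Psi$ is a finite sum of products of elements of $\hat\cP[p]$ with entire functions of $t$. Hence $\psi:=\Psi|_{p=-h}$ lies in $\cR$.

Where $\alpha\neq0$, the null cone is the hypersurface $p+h=0$. The bracket $\{p+h,\Psi\}$ vanishes on it, and so does $\{p+h,\psi\}$, because $\Psi-\psi$ is a multiple of $p+h$. The latter bracket does not depend on $p$, which gives \eqref{red}. The map is injective, because $\alpha\neq0$ on a dense part of the null cone.
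\end{proof}

\subsection{Conformal Killing tensors on extensions}
Besides the degree in the momenta, we grade $\cR$ by the following \emph{weight}.
\begin{itemize}
\item Functions on $N$, functions of $t$, and $p_1,p_2$ have weight $0$.
\item The momenta on $T^*N$ and $v_1,v_2$ have weight $1$.
\item The momentum $p_3$ has weight $2$, and $v_3$ has weight $-1$.
\end{itemize}
The Poisson bracket on $\cR$ lowers the weight by one, $\delta$ has weight $1$, and $h$ has weight $2$.

\begin{lem}\label{lem-low}
Suppose $(\fn,Q)$ is rigid. Then the component $\psi_0$ of lowest weight of a nonzero solution $\psi\in\cR$ of \eqref{red} lies in $\cC[p_1,p_2,p_3,\delta]$.
\end{lem}
\begin{proof}
Let $\psi_1$ be the component of $\psi$ whose weight is higher by one. The two lowest components of \eqref{red} are
\[
\partial_t\psi_0=0,\qquad \partial_t\psi_1=-\{h,\psi_0\}.
\]
If we fix all variables except $t$, with $(p_1,p_2)\neq0$, then the elements of $\cR$ become meromorphic functions of $t\in\mathbb C$. Thus $\psi_0$ is independent of $t$. Evaluating at $t=0$ and at $t=\pi/2$, we get $\psi_0\in\hat\cP[1/p_1]\cap\hat\cP[1/p_2]=\hat\cP$.

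Let us locally choose polar coordinates $\varrho,\vartheta$ in the $(p_1,p_2)$--plane such that $\alpha=\varrho\sin(t-\vartheta)$. The residue of $h$ at $t=\vartheta+l\pi$, $l\in\Z$, is
\[
(e^\pi)^l\,Y+\sum_\omega(-e^{\pi\omega})^l\,Y_\omega,\qquad\text{where}\quad Y:=e^\vartheta p_3,\quad Y_\omega:=\varrho^{-1}e^{\omega\vartheta}Q_\omega .
\]
The function $\{h,\psi_0\}$ is a derivative with respect to $t$, so it has no residues. The vector field $\{\,\cdot\,,\psi_0\}$ does not depend on $t$, so it commutes with contour integrals in $t$. Hence $\psi_0$ commutes with all the residues of $h$. The numbers $e^\pi$ and $-e^{\pi\omega}$ are pairwise distinct, and the Vandermonde determinant gives
\begin{equation}\label{res}\tag{Res}
\{Y,\psi_0\}=0,\qquad\{Y_\omega,\psi_0\}=0\quad\text{for all }\omega.
\end{equation}
This applies in particular to the solution $\delta-h$ given by the Killing field $b^R$. Thus $\delta$ commutes with $Y$ and all $Y_\omega$. For $\epsilon:=v_1p_1+v_2p_2$, we have $\{Y,\epsilon\}=0$ and $\{Y_\omega,\epsilon\}=-Y_\omega$.

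After inverting $\varrho^2=p_1^2+p_2^2$, we can use $\delta,\epsilon$ as variables in place of $v_1,v_2$. So there is a unique expression
\[
\psi_0=\sum_{i,j}\phi_{ij}\,\delta^i\epsilon^j,\qquad\phi_{ij}\in\cP[v_3,p_1,p_2,p_3,\varrho^{-2}].
\]
The $\phi_{ij}$ commute with $\varrho$ and $\vartheta$, and \eqref{res} becomes
\[
\partial_{v_3}\phi_{ij}=0,\qquad\{Q_\omega,\phi_{ij}\}=(j+1)\,\phi_{i,j+1}\,Q_\omega .
\]
Fix $i$ and take the largest $j$ with $\phi_{ij}\neq0$. Then $\phi_{ij}$ commutes with all $Q_\omega$. If $j\geq1$, then substituting generic real numbers for $p_1,p_2,p_3$ in $\{Q_\omega,\phi_{i,j-1}\}=j\phi_{ij}Q_\omega$ contradicts rigidity. Therefore $\psi_0=\sum_i\phi_i\delta^i$ with $\phi_i\in\cC[p_1,p_2,p_3,\varrho^{-2}]$.

It remains to remove the denominators. For the largest $i$ with $\phi_i\neq0$, the part of $\psi_0$ of top degree in $v_1,v_2$ is $\phi_i(v_1p_2-v_2p_1)^i$, so $\phi_ip_2^i\in\hat\cP$. Since $p_2$ is not a zero divisor modulo $p_1^2+p_2^2$, we get $\phi_i\in\cC[p_1,p_2,p_3]$. We subtract $\phi_i\delta^i$ and repeat the argument.
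\end{proof}

\begin{thm}\label{thm-ext}
Let $(\fk,H)$ be the extension of a rigid pair $(\fn,Q)$. Then $\bS$ is the polynomial algebra $\cC[c_1^R,c_2^R,c_3^R,b^R]$ over $\cC$, and the algebra of Killing tensors is the polynomial algebra $\cC[c_1^R,c_2^R,c_3^R,b^R,H]$.
\end{thm}
\begin{proof}
By \eqref{ham}, the elements of $\cC$ commute with $H$. So $\cC[c_1^R,c_2^R,c_3^R,b^R]$ consists of Killing tensors. Under the substitution $p=-h$, its elements become the sums $\sum_i\phi_i(\delta-h)^i$ with $\phi_i\in\cC[p_1,p_2,p_3]$. The terms of top degree in $v_1,v_2$ show that such a sum vanishes only if all $\phi_i$ do. Thus the polynomial algebra embeds into $\bS$.

Conversely, let $\psi\neq0$ correspond to an element of $\bS_k$ by Lemma \ref{lem-red}. By Lemma \ref{lem-low}, we have $\psi_0=\sum_i\phi_i\delta^i$, where each $\phi_i\in\cC[p_1,p_2,p_3]$ is homogeneous for the weight and has degree $k-i$ in the momenta. In particular, the weight of $\psi_0$ is at most $2k$. The difference $\psi-\sum_i\phi_i(\delta-h)^i$ again corresponds to an element of $\bS_k$, and it either vanishes or has strictly larger lowest weight. Because of the bound $2k$, we reach zero after finitely many such steps. This proves the first claim.

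Consequently, a Killing tensor has the form $\Psi=G+H\Psi'$ with $G\in\cC[c_1^R,c_2^R,c_3^R,b^R]$, and $G$ is unique. Then $\Psi'$ is a Killing tensor of lower rank, and the second claim follows by induction.
\end{proof}

\section{Homogeneous conformal geometries with prescribed solutions}\label{sec3}

\subsection{Description of the geometries}
We fix $d$, $r$ and $A$ as in Theorem \ref{thm-main}. In this section, $i$ runs through $1,\dots,d$ and $j$ runs through $\Z/r\Z$. We consider the sets of symbols $\cW:=\{w_i\}$ and $\cZ:=\{s_j,\sigma_{ji}\}$. Let $\fn$ be the two--step nilpotent Lie algebra with the basis
\[
\pi_{ji},\quad e_j,\quad w_i,\quad s_j,\quad\sigma_{ji},\quad u_z\ (z\in\cW\cup\cZ),\quad u'_z\ (z\in\cZ),
\]
whose only nonzero brackets are
\[
[\pi_{ji},w_i]=s_j,\qquad[e_j,w_i]=\sigma_{ji}.
\]
We put $u'_z:=0$ for $z\in\cW$ and define
\begin{gather*}
T_j:=\sum_i(A_jw)_i\,\pi_{ji},\qquad C_j:=\sum_i\sigma_{ji}\pi_{ji}-s_je_j,\qquad C_{ji}:=s_{j+i}\pi_{ji}-s_j\pi_{j+i,i},\\
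Q:=\sum_j(T_j+C_j)+\sum_{j,i}C_{ji}+\sum_{z\in\cW\cup\cZ}u_z(z+u_z+u'_z).
\end{gather*}
The term $T_j$ moves $w$ in the direction $A_jw$. All the other terms commute with the $w_i$. Their role is to make $Q$ non--degenerate and to exclude further integrals.

To grade $\fn$, we choose pairwise distinct powers $\mu_j,\nu_j,\lambda_z,\lambda'_z$ of $3$ and put
\begin{gather*}
\deg w_i=0,\qquad\deg\pi_{ji}=\deg s_j=\mu_j,\qquad\deg e_j=\deg\sigma_{ji}=\nu_j,\\
\deg u_z=\lambda_z,\qquad\deg u'_z=\lambda'_z .
\end{gather*}

\begin{lem}\label{lem-Q}
The element $Q$ is non--degenerate of split signature. Its nonzero graded components are the nonzero ones among $T_j$, $C_j$, $C_{ji}$, $u_zz$, $u_z^2$ and $u_zu'_z$.
\end{lem}
\begin{proof}
We have
\[
Q=\sum_{j,i}\pi_{ji}\big(\sigma_{ji}+s_{j+i}-s_{j-i}+(A_jw)_i\big)-\sum_je_js_j+\sum_zu_z(z+u_z+u'_z),
\]
and the factors of these products form a basis of $\fn$. This gives the first claim.

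The listed elements have the degrees $\mu_j$, $\mu_j+\nu_j$, $\mu_j+\mu_{j+i}$, $\lambda_z+\deg z$, $2\lambda_z$ and $\lambda_z+\lambda'_z$. Since $1\leq i<r/2$, the unordered pair $\{j,j+i\}$ determines $j$ and $i$. So these degrees are pairwise distinct, by uniqueness of expansions in base $3$.
\end{proof}

\subsection{Solutions of all ranks}
In the next two lemmas, we identify the elements of $S(\fn)$ with left--invariant functions on $T^*N$. We collect the right--invariant fields into the map $\xi:T^*N\to\fn^*$, $\xi(x)=x^R$. Then $\cP$ consists of the polynomials in $\xi$ with coefficients analytic on $N$. For $x\in\fn$, the operator $\{x,\cdot\,\}$ annihilates $\xi$ and acts on the coefficients as the left--invariant vector field $x$. For central $x$, we have $x=\xi(x)$.

\begin{lem}\label{lem-C}
We have $\cC=\R[\xi]\otimes\R[w]^A$.
\end{lem}
\begin{proof}
Let $\psi\in\cC$. Since $\psi$ commutes with $u_z^2$, it commutes with $u_z$. Since it commutes with $u_zz$ and $u_zu'_z$, it then commutes with $z$ and $u'_z$. So $\psi$ commutes with the abelian ideal $\fa$ spanned by all $z,u_z,u'_z$.

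We write the elements of $N$ as $\exp(\sum q_{ji}\pi_{ji}+\sum q_je_j)\exp(a)$ with $a\in\fa$. The functions that commute with $\fa$ are the functions of $\xi$ and $q$. On them, $\{\pi_{ji},\cdot\,\}=\partial_{q_{ji}}$ and $\{e_j,\cdot\,\}=\partial_{q_j}$. Moreover,
\[
w_i=\xi(w_i)+\sum_j(s_jq_{ji}+\sigma_{ji}q_j),
\]
so the components of $\xi$ and the $w_i$ are algebraically independent. Commutation of $\psi$ with $C_j$ and $C_{ji}$ means
\begin{equation}\label{kos}\tag{Com}
s_j\partial_{q_j}\psi=\sum_i\sigma_{ji}\partial_{q_{ji}}\psi,\qquad s_{j+i}\partial_{q_{ji}}\psi=s_j\partial_{q_{j+i,i}}\psi .
\end{equation}
As $i$ generates $\Z/r\Z$, the function $s_j^{-1}\partial_{q_{ji}}\psi$ does not depend on $j$. Thus $s_1^l\partial_{q_{0i}}^l\psi=s_0^l\partial_{q_{1i}}^l\psi$ for all $l$. So $\partial^l_{q_{0i}}\psi$ is divisible by $s_0^l$ as a polynomial in $\xi$, and it vanishes once $l$ exceeds the degree of $\psi$ in $\xi$. Hence $\psi$ is polynomial in $q_{01},\dots,q_{0d}$.

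Let us fix $\xi$ with all $s_j\neq0$. By \eqref{kos}, the differential of $\psi$ with respect to $q$ is a combination of the differentials of the $w_i$. So $\psi$ is constant on the fibers of the surjective affine map $q\mapsto w$, that is, $\psi=\phi(\xi,w)$. Setting $q_{0i}=(w_i-\xi(w_i))/s_0$ and all the other coordinates $q$ equal to zero, we see that $\phi\in\R[\xi,w,1/s_0]$. In the same way $\phi\in\R[\xi,w,1/s_1]$, and therefore $\phi\in\R[\xi,w]$.

Conversely, each $\phi\in\R[\xi,w]$ commutes with $\fa$ and satisfies \eqref{kos}. The only remaining conditions are
\[
0=\{T_j,\phi\}=s_j\sum_i(A_jw)_i\,\partial_{w_i}\phi ,
\]
and the claim follows.
\end{proof}

\begin{lem}\label{lem-rigid}
If $A\neq0$, then $(\fn,Q)$ is rigid.
\end{lem}
\begin{proof}
Suppose $\{Q_\omega,\chi\}=\phi Q_\omega$ for all $\omega$, with $\phi\in\cC$. The operator $\partial:=\{\,\cdot\,,\chi\}$ is a derivation of both the product and the Poisson bracket. The components $u_z^2$ and $u_zz$ give $\partial u_z=\frac12\phi u_z$ and $\partial z=\frac12\phi z$ for $z\in\cW\cup\cZ$. We choose $i,j$ such that
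\[
G:=\{T_j,w_i\}=s_j\,(A_jw)_i
\]
is nonzero. The right--hand side gives $\partial G=\phi G$. On the other hand, $\phi$ commutes with $T_j$ and $w_i$, so
\[
\partial G=\{\phi T_j,w_i\}+\{T_j,\tfrac12\phi w_i\}=\tfrac32\phi G.
\]
Thus $\phi=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Let $(\fk,H_A)$ be the extension of $(\fn,Q)$. The Lie algebra $\fk$ is solvable, does not depend on $A$, and has dimension $4r(d+1)+2d+4=2m$. The element $H_A$ is affine in $A$ with integer coefficients, and it has split signature by Lemma \ref{lem-Q}. By Lemma \ref{lem-rigid}, we can apply Theorem \ref{thm-ext}, with $\cC$ given by Lemma \ref{lem-C}. The components of $\xi$ together with $c_1^R,c_2^R,c_3^R,b^R$ form a basis of the right--invariant fields on $K$. Finally, $\deg w_i=0$, so the left--invariant fields of $w_i$ on $N$ and on $K$ coincide.
\end{proof}

The space $\bS_1$ is thus spanned by $\fk^R$ and the linear invariants, which gives the following.

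\begin{cor}\label{cor-irr}
Let $A\neq0$ and $F\in\R[w]^A$. Then $F^L$ is irreducible if and only if $F$ is not a polynomial in linear invariants. The geometry $(K,[g_A])$ has no hidden symmetry if and only if $\R[w]^A$ is generated by linear forms.
\end{cor}

\subsection{Example with one parameter}
Let us take $d=2$, $r=5$, $A_0={\rm diag}(1,-\lambda)$ and $A_j=0$ for $j\neq0$. This gives a line of metrics on one group of dimension $68$. If $\lambda=a/a'$ for coprime positive integers $a,a'$, then $\bS$ is freely generated by the Killing fields and the irreducible tensor $w_1^aw_2^{a'}$ of rank $a+a'$. For all other $\lambda\in\R$, there is no hidden symmetry of any rank. In particular, the rank of the first hidden symmetry is not bounded in terms of the Lie group.

\section{Applications to irreducible conformal Killing tensors}\label{sec4}

\subsection{Finite generation}
Theorem \ref{thm-main} turns each linear counterexample to Hilbert's fourteenth problem into a homogeneous geometry.

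\begin{prop}
There is a homogeneous conformal geometry whose algebra of conformal Killing tensors is not finitely generated.
\end{prop}
\begin{proof}
By Nagata, \cite{Na}, there is a linear action of the group $\R^{13}$ on $\R^{32}$ whose algebra of invariants is not finitely generated. Let $A$ consist of its infinitesimal generators and zero matrices. Then $\R[w]^A$ is a quotient of $\bS$.
\end{proof}

\subsection{Families of metrics}
Homogeneous geometries usually come in families, and one looks for the members that carry hidden symmetries, as in \cite{GZ2}. The set of such members can be as complicated as the set of rational points of an algebraic variety.

\begin{prop}\label{prop-fam}
From a polynomial $P$ with integer coefficients, one can compute a solvable Lie algebra and an affine family of left--invariant inverse metrics $H_\theta$, $\theta\in\R^n$, both defined over $\Z$, such that some member of the family has a hidden symmetry if and only if $P$ has a rational zero.
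\end{prop}
\begin{proof}
We write each unknown as a difference of two non--negative ones, move the negative terms of $P$ to the other side, and introduce unknowns for all partial sums and products. Then $P$ has a rational zero if and only if a system of equations of the forms
\[
\theta_1=1,\qquad\theta_i+\theta_j=\theta_k,\qquad\theta_i\theta_j=\theta_k
\]
has a solution in $\Q_{\geq0}^n$. We take variables $w_0,\dots,w_n$ and put $D_i:=w_i\partial_{w_i}$. Let $A(\theta)$ consist of zero matrices, the vector fields $D_i-\theta_iD_0$ for $i=1,\dots,n$, and one vector field
\[
D_1-D_0,\qquad D_i+D_j-D_k,\qquad\theta_iD_j-D_k
\]
for each equation of the respective form. The invariants are spanned by monomials $w^\gamma$. A non--constant monomial is invariant if and only if $\gamma_0\neq0$, $\theta_i=\gamma_i/\gamma_0$ for all $i$, and $\theta$ solves the system. It is not linear, because $\gamma_1=\gamma_0$. By Corollary \ref{cor-irr}, the member $H_{A(\theta)}$ has a hidden symmetry exactly when $\theta$ is a non--negative rational solution.
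\end{proof}

The preprint \cite{OAI} shows that no algorithm decides whether a polynomial with integer coefficients has a rational zero. It follows that no algorithm decides whether a given affine family contains a member with a hidden symmetry. Nothing else in this article depends on \cite{OAI}.

\section{Applications to conserved quantities of null geodesics}\label{sec5}

We prove Theorem \ref{thm-undec} in three steps. We first encode $E$ in linear equations whose unknown polynomials depend on prescribed sets of variables. We then encode these equations in invariants of derivations, and finally we apply Theorem \ref{thm-main}.

\subsection{Linear equations with separated variables}
Let $a_{ej}\in\R[y_1,\dots,y_n]$ and let $I_0=\emptyset,I_1,\dots,I_J$ be subsets of $\{1,\dots,n\}$. We consider the finite system
\begin{equation}\label{sep}\tag{Sep}
\sum_{j=0}^Ja_{ej}f_j=0\ \text{ for all }e,\qquad f_j\in\R[y_i:i\in I_j],\qquad f_0\neq0 .
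\end{equation}
The next lemma combines two known ideas. Euler operators turn Diophantine equations into differential equations, \cite{Ad,DL}, and separated variables can express derivatives, \cite{Be}.

\begin{lem}\label{lem-sep}
For each recursively enumerable $E\subset\N$, there is a system \eqref{sep}, with coefficients $a_{ej}\in\Z[y,\ell]$ affine in $\ell$, that is solvable for $\ell\in\N$ if and only if $\ell\in E$.
\end{lem}
\begin{proof}
By \cite{Ma}, there is a polynomial $P_0$ over $\Z$ such that $\ell\in E$ if and only if $P_0(\ell,\beta_2,\dots,\beta_k)=0$ is solvable in $\N$. Following Putnam, we put $P(\beta):=(\beta_1+1)(1-P_0(\beta)^2)-1$, so that $E=P(\N^k)\cap\N$. We write
\[
L:=P(y_1\partial_{y_1},\dots,y_k\partial_{y_k})=\sum_{|\gamma|\leq\kappa}P_\gamma(y)\,\frac{\partial^\gamma}{\gamma!},\qquad P_\gamma\in\Z[y].
\]
Since $Ly^\beta=P(\beta)y^\beta$, we have $\ell\in E$ if and only if there is a polynomial $f$ with $Lf=\ell f$ and $f(1,\dots,1)\neq0$.

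We take a second set of variables $y'_1,\dots,y'_k$ and consider the equations
\[
f=\sum_{|\gamma|\leq\kappa+1}(y'-y)^\gamma g_\gamma,\qquad\sum_{|\gamma|\leq\kappa}P_\gamma g_\gamma=\ell g_0,\qquad f_0=g_0+\sum_i(y_i-1)h_i .
\]
The unknowns are $f_0\in\R\setminus\{0\}$, $f\in\R[y']$, $h_i\in\R[y]$, $g_\gamma\in\R[y]$ for $|\gamma|\leq\kappa$, and $g_\gamma\in\R[y,y']$ for $|\gamma|=\kappa+1$. By Taylor's formula, the first equation is solvable for each $f$, and it forces $g_\gamma=\partial^\gamma f(y)/\gamma!$ for $|\gamma|\leq\kappa$. The other two equations then express $Lf=\ell f$ and $f(1,\dots,1)=f_0$.
\end{proof}

\subsection{Invariants of triangular derivations}
We use the following result from Roberts' counterexample to Hilbert's fourteenth problem, \cite[Lemma 3]{Ro}. For its formulation by derivations, see \cite[Chapter 7]{Fr}.

\begin{lem}[Roberts]\label{lem-rob}
For each $k\geq0$, the kernel of the derivation
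\[
x_1^3\partial_{t_1}+x_2^3\partial_{t_2}+x_3^3\partial_{t_3}+(x_1x_2x_3)^2\partial_y
\]
contains a polynomial $F_k(x,t,y)=x_1y^k+(\text{terms of lower degree in }y)$.
\end{lem}

The derivation is homogeneous for the degree in $(t,y)$. So we may take $F_k$ homogeneous of degree $k$ in $(t,y)$, and then $F_k(x,0,y)=x_1y^k$.

Given a system \eqref{sep}, we introduce variables $\tau,x_{il},t_{il},y_i,\zeta_e,\eta_j$, where $i=1,\dots,n$ and $l=1,2,3$. We put
\[
X_i:=(x_{i1}x_{i2}x_{i3})^2,\qquad b_{ej}:=a_{ej}\prod_{i\notin I_j}x_{i1},\qquad D_i:=\sum_lx_{il}^3\partial_{t_{il}}+\tau X_i\partial_{y_i},
\]
and we consider the derivations
\begin{equation}\label{tri}\tag{Tri}
\tilde D_i:=D_i-X_i\sum_{e,j}\zeta_e\,(\partial_{y_i}b_{ej})\,\partial_{\eta_j},\qquad G_e:=\tau\partial_{\zeta_e}-\sum_jb_{ej}\partial_{\eta_j}.
\end{equation}
They are \emph{triangular} for the order $\tau,x,t,y,\zeta,\eta$, that is, they map each variable to a polynomial in the preceding ones. Let $o$ be the origin, and let $o'$ be the point with $\eta_0=1$ and all other coordinates zero.

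\begin{prop}\label{prop-tri}
The system \eqref{sep} is solvable if and only if some polynomial annihilated by the derivations \eqref{tri} takes different values at $o$ and $o'$.
\end{prop}
\begin{proof}
Let $B\subset\R[\tau,x,t,y]$ be the common kernel of the $D_i$. It has two properties.
\begin{enumerate}
\item[(a)] For all $i,k$, it contains an element congruent to $x_{i1}y_i^k$ modulo $\tau$. Indeed, $F_k(x_i,\tau t_i,y_i)$ is such an element.
\item[(b)] If $f\in B$, then $\partial_{y_i}f$ lies in the ideal $(x_{i1},x_{i2},x_{i3})$. Indeed, $D_if=0$ shows that $\tau X_i\partial_{y_i}f$ lies in the monomial ideal $(x_{i1}^3,x_{i2}^3,x_{i3}^3)$.
\end{enumerate}

Suppose $(f_j)$ solves \eqref{sep}, with $f_0=1$. By (a), there are $\hat f_j\in B$ congruent to $f_j\prod_{i\in I_j}x_{i1}$ modulo $\tau$, with $\hat f_0=1$. Then each $\sum_jb_{ej}\hat f_j$ is divisible by $\tau$. The polynomials $U_j:=\tau\eta_j+\sum_e\zeta_eb_{ej}$ are annihilated by \eqref{tri}. Hence
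\[
F:=\tau^{-1}\sum_j\hat f_jU_j=\sum_j\hat f_j\eta_j+\sum_e\zeta_e\,\tau^{-1}\sum_jb_{ej}\hat f_j
\]
is an invariant polynomial with $F(o)=0$ and $F(o')=1$.

Conversely, suppose an invariant $F$ separates $o$ and $o'$. The derivations \eqref{tri} are homogeneous for the degree in $(\zeta,\eta)$. So we may assume that $F$ is homogeneous of degree $k\geq1$ in $(\zeta,\eta)$ and that $F(o')\neq0$. Let $\hat f_j$ be the value of $\partial_{\eta_j}F$ at $\zeta=0$, $\eta=(1,0,\dots,0)$. The equations $\tilde D_iF=0$ at $\zeta=0$ give $\hat f_j\in B$. The equations $G_eF=0$ give
\[
\sum_jb_{ej}\hat f_j\equiv0\mod\tau .
\]
We view these as polynomials in $\tau,x,t$ over $\R[y]$, and we let $f_j\in\R[y]$ be the coefficient of $\prod_{i\in I_j}x_{i1}$ in $\hat f_j$. The coefficient of $x_{11}x_{21}\cdots x_{n1}$ in the congruence gives $\sum_ja_{ej}f_j=0$. By (b), we have $\partial_{y_i}f_j=0$ for $i\notin I_j$. In particular, $f_0$ is constant, and Euler's identity gives $f_0=kF(o')\neq0$. So $(f_j)$ solves \eqref{sep}.
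\end{proof}

\subsection{Complete sets of conserved quantities}

\begin{proof}[Proof of Theorem \ref{thm-undec}]
We apply Proposition \ref{prop-tri} to the system from Lemma \ref{lem-sep}, and Lemma \ref{lem-lin} to the resulting derivations. This gives nonzero tuples of integer matrices $A(\ell)$, affine in $\ell$, and points $a,a'\in\Z^d$ such that $\R[w]^{A(\ell)}$ separates $a$ and $a'$ if and only if $\ell\in E$. We add zero matrices, take $K$ from Theorem \ref{thm-main}, and put $H_0+\ell H_1:=H_{A(\ell)}$.

Let $\xi$ be the covector at $\exp(\sum_ia_i\pi_{0i})$ on which $s_0^R=1$ and $x^R=0$ for all the other basis elements $x$ of $\fk$. We define $\xi'$ in the same way using $a'$. The formula $x^L=(\Ad_kx)^R$ gives $w_i^L(\xi)=a_i$ and $w_i^L(\xi')=a'_i$. It also shows that $\pi_{ji}^L,e_j^L,u_z^L,c_1^L,c_2^L$ vanish on both covectors. Each monomial of $H_{A(\ell)}$ contains one of these factors, so $\xi$ and $\xi'$ are null for all $\ell$.

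The elements of $S(\fk)^R$ take the same values on $\xi$ and $\xi'$. By Theorem \ref{thm-main}, the algebra $\bS$ therefore separates $\xi$ and $\xi'$ if and only if $\R[w]^{A(\ell)}$ separates $a$ and $a'$.
\end{proof}

\begin{defn}
We call a subset of $\bS$ \emph{complete} if it separates any two null geodesics that are separated by $\bS$.
\end{defn}

\begin{cor}\label{cor-complete}
There is a solvable Lie group with a family of left--invariant inverse metrics $H_0+\ell H_1$, $\ell\in\N$, defined over $\Z$, such that each member has a finite complete set of conformal Killing tensors, but there is no computable function $k(\ell)$ for which the tensors of rank at most $k(\ell)$ are always complete.
\end{cor}
\begin{proof}
We take the family from Theorem \ref{thm-undec} for an undecidable $E$. The existence of a finite complete set follows by the usual argument for separating invariants, \cite{DK}. The ideal of $\R[w,w']$ generated by all $F(w)-F(w')$ with $F\in\R[w]^{A(\ell)}$ is generated by finitely many of them. The corresponding $F^L$ and a basis of $\fk^R$ form a complete set, by Theorem \ref{thm-main}.

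If $k(\ell)$ were computable, we could find the invariants of degree at most $k(\ell)$ by linear algebra over $\Q$ and evaluate them at $a$ and $a'$. This would decide whether $\ell\in E$.
\end{proof}

\appendix

\section{Linearization of triangular derivations}\label{app}

\begin{lem}\label{lem-lin}
Consider finitely many triangular derivations $D_j$ of $\R[x_1,\dots,x_n]$, with coefficients in $\Z[x,\ell]$ affine in $\ell$, and two points $o,o'\in\Z^n$. Then there are tuples of matrices $A(\ell)$, affine in $\ell$ and defined over $\Z$, and points $a,a'\in\Z^d$ such that, for each $\ell$, the algebra $\R[w]^{A(\ell)}$ separates $a,a'$ if and only if the common kernel of the $D_j$ separates $o,o'$. If some $D_j$ is nonzero at $\ell$, then $A(\ell)\neq0$.
\end{lem}
\begin{proof}
We allow more generally that, for some $k\geq0$, the $D_jx_i$ are affine functions of $x':=(x_1,\dots,x_k)$ for $i\leq k$, and polynomials in $x_1,\dots,x_{i-1}$ for $i>k$. We lower $n-k$ by one as follows.

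Write $D_jx_{k+1}=P_j(x')$ and choose $\kappa$ bounding the degrees of all $P_j$. Let $V$ be the space of polynomials of degree at most $\kappa$ in auxiliary variables $X_1,\dots,X_k$. The restriction of $D_j$ to $\R[x']$ is affine, so it defines a linear map $D'_j:V\to V$. We replace the coordinate $x_{k+1}$ by a point $c\in V$ and consider the map
\[
\rho(x',c,x''):=(x',c(x'),x''),\qquad x'':=(x_{k+2},\dots,x_n).
\]
It has a polynomial section, given by the constant polynomials $c$.

We lift $D_j$ to the vector field whose components along $x'$ and $x''$ are pulled back by $\rho$, and whose component along $V$ is $P_j-D'_jc$. The derivative of $c(x')$ along the lift is
\[
(P_j-D'_jc)(x')+(D'_jc)(x')=P_j(x'),
\]
so the lift is $\rho$--related to $D_j$. We also add the vector fields along $V$ with the components $(X_i-x_i)X^\gamma$ for $i\leq k$ and $|\gamma|<\kappa$. For fixed $x'$, these are constant fields spanning $\{c\in V:c(x')=0\}$. Hence they annihilate exactly the polynomials pulled back by $\rho$.

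So $\rho^*$ identifies the invariants of the old and the new system, and we lift $o,o'$ by the section. The new system is affine in $(x',c)$ and triangular in $x''$. It is still defined over $\Z$ and affine in $\ell$.

After finitely many steps, all the vector fields are affine. We add a variable $w_0$ annihilated by all of them and multiply their constant terms by $w_0$, which makes them linear. Restriction to $w_0=1$ maps the invariants of the linear system onto those of the affine one, because the homogenization of an invariant is an invariant. We take for $a,a'$ the two lifted points with $w_0=1$.
\end{proof}

\end{document}
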